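\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\hf}{hf}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Int}{int}

\title{On the kernel of the embedded monodromy of ample linear systems}
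\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgachev and Libgober proposed to study the fundamental group of a discriminant complement through the motion of the divisors inside the ambient variety. We show that this motion does not determine the loop. For every sufficiently ample line bundle on every smooth projective variety of dimension at least three, the embedded monodromy has a nonabelian free group in its kernel. The same holds for curves of positive genus cut out by hypersurfaces on any complete intersection surface other than the plane. For sufficiently ample systems on arbitrary surfaces, including plane curves of degree at least $11$, we prove the analogous statement for homeomorphisms. The loops are detected by Floer cohomology in the complement of the divisor.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective variety $X$ of dimension $n$ and a very ample line bundle $L$. Write $U_L\subset |L|$ for the space of smooth members, with basepoint $Y$. A loop in $U_L$ moves $Y$ around inside $X$, and Dolgachev--Libgober \cite[Section 5]{DL} proposed using this motion to study $\pi_1(U_L)$. There are homomorphisms
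\[
\pi_1(U_L)\xrightarrow{\ \epsilon_*\ }\pi_1(\Gr(Y,X))\longrightarrow \pi_0(\Diff(X,Y))\longrightarrow\pi_0(\Homeo(X,Y)),
\]
where $\Gr(Y,X)$ is the space of smooth submanifolds of $X$ diffeomorphic to $Y$. Following Salter \cite{Sa2}, we call $\epsilon_*$ the \emph{embedded monodromy}, and the composite $\bar\epsilon_*$ into $\pi_0(\Diff(X,Y))$ the \emph{relative monodromy}. We write $\epsilon^{\rm top}_*$ for the composite of all three maps.

The basic question is whether $\epsilon_*$ is injective. It is when $n=1$ and $L$ has large degree \cite{DL,Sh}. Salter \cite{Sa2} proved injectivity for curves of bidegree $(2,g+1)$ in $\bP^1\times\bP^1$ with $g\ge 2$, and disproved it for one hyperelliptic system on the Hirzebruch surface $\mathbb F_g$. The latter system has degree one on the negative section, so it is only barely very ample. This left open the possibility that injectivity holds whenever $L$ is sufficiently ample, as it does for $n=1$. We show that it does not.

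Recall that $L$ is \emph{$k$-jet ample} if $H^0(L)$ surjects onto $\bigoplus_j L\otimes\cO_X/\mathfrak m_{x_j}^{k_j}$ for all distinct points $x_j$ and all $k_j \ge 1$ with $\sum k_j=k+1$. The $d$-th power of a very ample bundle is $k$-jet ample for $k\le d$.

\begin{maintheorem}\label{main:A}
Let $L$ be an $11$-jet ample line bundle on a smooth projective variety $X$ of dimension $n$. If $n\ge 3$, then $\ker\epsilon_*$ contains a nonabelian free group. If $n=2$, then $\ker\epsilon_*^{\rm top}$ contains a nonabelian free group.
\end{maintheorem}

For many surfaces we obtain the smooth statement, with no positivity beyond very ampleness. Say that a polarized surface $(X,L)$ \emph{admits a nodal degeneration} if it is a member of a flat family $(X_b,\cO(1))$ of surfaces $X_b\subset\bP^r$ over a connected complex manifold $B$ with the following property. Over some holomorphic disk in $B$ the total space is smooth, and the only singular point of any fiber is one ordinary double point of the central fiber.

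\begin{maintheorem}\label{main:B}
Suppose that the polarized surface $(X,L)$ admits a nodal degeneration, and that the intersection form on $\ker(H_1(Y;\Z)\to H_1(X;\Z))$ takes an odd value. Then $\ker\epsilon_*$ contains a nonabelian free group.
\end{maintheorem}

The second hypothesis holds whenever $X$ is simply connected and $Y$ has positive genus. For the classical linear systems, the two theorems give the following.

\begin{maincor}\label{main:C}
The kernel of the embedded monodromy contains a nonabelian free group for
\begin{enumerate}
\item hypersurfaces of degree $d\ge 11$ in $\bP^n$, for every $n\ge3$;
\item the system $|\cO_X(d)|$, for every $d\ge1$ and every smooth complete intersection surface $X$ other than the plane, excluding only the hyperplane sections of a quadric.
\end{enumerate}
For plane curves of degree $d\ge 11$, the kernel of $\epsilon_*^{\rm top}$ contains a nonabelian free group.
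\end{maincor}

\para{Ideas of proof} The monodromy around a nodal divisor is supported near an $n$-disk, its thimble. For Theorem \ref{main:A} we construct two thimbles that cross at two points of opposite sign. The Whitney circle through these points is null-homotopic in $X\setminus Y$. The Whitney trick (Freedman's, when $n=2$) therefore separates the thimbles, and the two monodromies commute.

The main task is to show that the two loops do not commute in $\pi_1(U_L)$. We arrange that the Whitney circle is essential in a holomorphically convex piece $W$ of $X\setminus Y$. This piece has a four-fold cover that does not extend to $X\setminus Y$. The two loops act on the homology of the corresponding branched cover by complex reflections that do not commute. Floer cohomology turns this local computation into a global invariant. It is preserved by all of $\pi_1(U_L)$, it can be computed inside $W$, and there its rank bounds the intersection numbers in the cover.

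For Theorem \ref{main:B}, the node of the surface produces a Lagrangian sphere in $X\setminus Y$, whose squared Dehn twist is smoothly trivial. This twist comes from moving $X$ rather than $Y$, but its commutator with a loop in $U_L$ again comes from $U_L$.

\para{Related work} L\"onne \cite{Lo} gave a presentation of $\pi_1(U_L)$ for projective hypersurfaces. Carlson--Toledo \cite{CT} used cyclic branched covers to show that the monodromy on $H^{n-1}(Y)$ has a large kernel, and Salter \cite{Sa1} did the same for the monodromy of curves in the mapping class group. Those kernel elements are detected by the relative monodromy, and so differ from ours. Our complex reflections are those of Carlson--Toledo, applied to a cover that exists only locally. Lehman--Lewis \cite{LL} use jet ampleness to find a $4$-ball in which a curve has infinite cyclic knot group, and then apply topological $4$-manifold theory. We use the same device, although they study the image in the mapping class group of the curve and we study a kernel.

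Detecting smoothly trivial phenomena by Floer cohomology goes back to Seidel \cite{Se1} and Khovanov--Seidel \cite{KS}. Keating \cite{Ke} constructed free groups of smoothly trivial symplectomorphisms of Milnor fibers, using both squared twists and the Whitney trick. Her rank inequality is an ingredient of Theorem \ref{main:B}. Splitting a Floer complex by homotopy classes and computing it in a subdomain are standard techniques; see \cite{KSW} and \cite{KK} for recent applications.

\para{Speculations and discussion} We have not decided whether the \emph{smooth} embedded monodromy of plane curves is injective. If it is injective for some $d\ge 11$, then Theorem \ref{main:A} and the proof of Lemma \ref{lem:commutator} yield a nonabelian free group in the kernel of $\pi_0(\Diff(\bP^2,Y))\to\pi_0(\Homeo(\bP^2,Y))$. A positive answer would thus have to be a phenomenon of exotic $4$-manifold topology. In dimension two the answer also depends on the polarization: on $\bP^1\times\bP^1$, injectivity fails in every bidegree $(d,d)$ with $d\ge2$, while by \cite{Sa2} it holds in bidegree $(2,d)$ for $d\ge 3$. We have not tried to optimize the number $11$.

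\para{Organization of paper} Section \ref{sec:prelim} sets up the actions of $\pi_1(U_L)$ on pairs and on Lagrangians. Section \ref{sec:model} constructs a polynomial model. Theorem \ref{main:A} is proved in Section \ref{sec:A}, and Theorem \ref{main:B} and Corollary \ref{main:C} in Section \ref{sec:B}.

\section{Monodromy of pairs and of Lagrangians}\label{sec:prelim}

\subsection{Meridians and thimbles}
The map $\pi_1(\Gr(Y,X))\to\pi_0(\Diff(X,Y))$ is the connecting map of the fibration $\Diff(X)\to\Gr(Y,X)$; see \cite[Section 2]{Sa2}. This lets us work with the relative monodromy throughout.

\begin{lemma}\label{lem:commutator}
If $\ker\bar\epsilon_*$ contains a nonabelian free group, then so does $\ker\epsilon_*$.
\end{lemma}
\begin{proof}
By exactness, $\epsilon_*(\ker\bar\epsilon_*)$ lies in the image of the abelian group $\pi_1(\Diff(X))$. Hence $\ker\epsilon_*$ contains the commutator subgroup of $\ker\bar\epsilon_*$.
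\end{proof}

Consider a pencil of hypersurfaces $Y_c=\{s_0=cs_1\}$ and an embedded arc $\alpha\subset\C$ from $c_0$ to $p$. Suppose that $Y_c$ is smooth for $c\in\alpha\setminus\{p\}$, and that the only singular point of $Y_p$ is a nondegenerate critical point of $s_0/s_1$. The associated \emph{meridian} follows $\alpha$, makes a small positive turn around $p$, and comes back. A \emph{thimble} is an embedded $n$-disk $D$, disjoint from the base locus, swept out by vanishing spheres in the $Y_c$ for $c\in\alpha$. It meets $Y_{c_0}$ exactly in $\partial D$. Thimbles are stable: if $s_0/s_1$ is slightly perturbed near $D$, and $\alpha$ is slightly perturbed so as to end at the new critical value, then there is a thimble $C^1$-close to $D$.

\begin{lemma}\label{lem:support}
The monodromy of the pair $(X,Y_{c_0})$ along a meridian has a representative supported in any given neighborhood of the thimble $D$. The same holds with $X$ replaced by a compact domain containing $D$ in its interior, provided its boundary is transverse to $Y_c$ for all $c\in\alpha$.
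\end{lemma}
\begin{proof}
Isotopy extension carries $(Y_{c_0},D)$ along $\alpha$, so we may assume that $c_0$ is close to $p$. In Morse coordinates, $Y_c$ is then $\{\sum z_k^2=c-p\}$ and $D$ is the standard real disk. Outside a Milnor ball the family is trivial over a whole disk around $p$, so the monodromy is supported in the ball. The ball and its quadric form a regular neighborhood of $(D,\partial D)$, which can be shrunk towards $D$ by an isotopy of the pair.
\end{proof}

\subsection{Floer cohomology of the complement}\label{ss:floer}
By a \emph{Stein function} we mean a smooth strictly plurisubharmonic function $\phi$. It determines a Liouville form $-d^c\phi$. For closed exact Lagrangians $\Lambda,\Lambda'$ in a Liouville domain, let $\hf(\Lambda,\Lambda')$ be the dimension of their Floer cohomology over $\Z/2$. We use two standard facts.

\begin{itemize}
\item[(F1)] The number $\hf$ is invariant under isotopies through closed exact Lagrangians \cite{Se2}. It can be computed in any Liouville subdomain containing both Lagrangians \cite[Lemma 7.2]{AS}.
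\item[(F2)] The completions of a smooth family of Liouville domains $W_\tau$ are identified by exact symplectomorphisms \cite[Proposition 11.8]{CE}. Using the Liouville flow to stay inside $W_\tau$, a closed exact Lagrangian in $W_0$ thus extends to a family $\Lambda_\tau\subset W_\tau$, unique up to exact isotopy. So the fundamental group of the base of a family acts on the exact isotopy classes of closed exact Lagrangians in the fiber.
\end{itemize}

Fix sections $\sigma_0,\dots,\sigma_r$ of $L$ that embed $X$, and a norm on $H^0(L)$. For $Y=\{s=0\}\in U_L$ with $\|s\|=1$, the function $\phi_Y=\sum|\sigma_k/s|^2$ is an exhausting Stein function on $X\setminus Y$. Since $s$ is transverse to zero, $\phi_Y$ has no critical points near $Y$, uniformly for $Y$ in a compact subset of $U_L$. Call a Stein function on $X\setminus Y$ \emph{admissible} if it equals $C\phi_Y+C'$ outside a compact set, with $C>0$.

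For a compact family of divisors and admissible functions, the large sublevel sets form a family of Liouville domains. Admissible functions form a convex set, so a loop of them extends over any null-homotopy of the underlying loop in $U_L$. By (F2) we conclude:

\begin{lemma}\label{lem:action}
The group $\pi_1(U_L)$ acts on the exact isotopy classes of closed exact Lagrangians in $X\setminus Y$. The action of a loop can be computed with any loop of admissible functions.
\end{lemma}

Admissible functions will be produced by patching.

\begin{lemma}\label{lem:patch}
Let $M$ be a complex manifold with an exhausting Stein function $\phi^\circ$. Let $W$ and $W'$ be compact subsets with $W\subset\Int W'$, and let $\phi$ be a Stein function defined near $W'$. Assume either that $\phi$ is a Stein function on all of $M$, or that some smooth plurisubharmonic function $\rho$ on $M$ is negative on $W$ and positive on $\partial W'$. Then there is a Stein function on $M$ equal to $\phi$ near $W$ and to $C\phi^\circ+C'$ outside a compact set. This also holds in compact families.
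\end{lemma}
\begin{proof}
Suppose first that $\phi$ is defined on $M$, and choose $c$ with $W\subset\{\phi^\circ<c\}$. For large $C$, the function $C(\phi^\circ-c)$ is less than $\phi$ on $W$ and greater than $\phi$ on $\{\phi^\circ=c+1\}$. Take the regularized maximum of the two on $\{\phi^\circ\le c+1\}$, and $C(\phi^\circ-c)$ elsewhere.

In the second case, make $\rho$ strictly plurisubharmonic by adding a small multiple of $\phi^\circ$. The same construction with $C\rho$ and $W'$ then reduces us to the first case.
\end{proof}

\section{A polynomial model}\label{sec:model}

\subsection{Three vanishing cycles}
Let $n\ge2$, and give $Z=\C^*\times\C\times\C^{n-2}$ the coordinates $(a,v,u)$. For a small $\delta>0$ put
\[
\varphi(a)=a+a^{-1}+i\delta a^2,\qquad F=\varphi(a)+av^2+\sum_k u_k^2,\qquad \psi_0=|a|^2+|a|^{-2}+|v|^2+|u|^2 .
\]

\begin{lemma}\label{lem:cycles}
The function $F$ has three critical points, all nondegenerate, with values $p_1\approx2$, $p_2\approx-2$ and $p_3\in i\R_{>0}$. There are thimbles $\Delta_j$ over the segments $[0,p_j]$ whose boundaries $V_j\subset F^{-1}(0)$ have the following properties.
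\begin{enumerate}
\item $V_1$ and $V_2$ meet transversally in two points of opposite sign. The coordinate $a$ winds once around $0$ along a loop going from one point to the other in $V_1$ and returning in $V_2$.
\item $V_3$ meets each of $V_1$ and $V_2$ transversally in one point.
\item On $V_3$, the argument of $a$ is constant and $d^c\psi_0$ vanishes.
\end{enumerate}
\end{lemma}
\begin{proof}
The critical points are $(a_j,0,0)$ with $\varphi'(a_j)=0$. There are three, and two of them are near $\pm1$. For the third, write $\varphi(iy)=i(y-y^{-1}-\delta y^2)$. The function in parentheses is strictly concave for $y>0$, with zeros $y_1\approx1$ and $y_2\approx1/\delta$. Its maximum gives $a_3$.

Let $\beta_j$ be the arc through $a_j$ that $\varphi$ folds onto $[0,p_j]$. The arcs $\beta_1$ and $\beta_2$ are close to the right and left halves of the unit circle. They share their endpoints, which are the zeros of $\varphi$ near $\pm i$. The arc $\beta_3=[iy_1,iy_2]$ meets them only at $iy_1$. Set
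\[
\Delta_j=\bigl\{a\in\beta_j,\ \ (\sqrt a\,v,u)=\sqrt{-p_j}\,\xi,\ \ \xi\in\R^{n-1},\ \ |\xi|^2\le\varphi(a)/p_j\bigr\}.
\]
On this disk $F=\varphi(a)-p_j|\xi|^2$, so it is a thimble. Near a zero of $\varphi$, the functions $(\sqrt a\,v,u)$ are coordinates on $F^{-1}(0)$, in which $V_j$ is the subspace $\sqrt{-p_j}\,\R^{n-1}$. Hence two of the spheres meet once, transversally, over each common endpoint of their arcs, and nowhere else. On $V_3$ each coordinate is confined to a real line through $0$, which gives (3).

It remains to compute the signs in (1), and we may do this at $\delta=0$. The holomorphic involution $(a,v,u)\mapsto(a^{-1},av,u)$ then preserves $F$, $V_1$ and $V_2$, and exchanges the two intersection points. Write $a=e^{i\theta}$ and $\sqrt a=e^{i\theta/2}$. On $V_1$, where $|\theta|\le\pi/2$, the involution is $(\theta,\xi)\mapsto(-\theta,\xi)$, which reverses orientation. On $V_2$, where $|\theta-\pi|\le\pi/2$, it sends $\theta$ to $2\pi-\theta$ and changes the sign of the first coordinate of $\xi$, so it preserves orientation. The two signs are therefore opposite.
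\end{proof}

\begin{lemma}\label{lem:tame}
For all large $R$, every fiber $F^{-1}(c)$ with $|c|\le3$ is transverse to $\{\psi_0=R\}$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of points with $\psi_0\to\infty$ and $F$ bounded, at which $\partial\psi_0=\mu\,dF$ for some $\mu\in\C$. This equation reads
\[
|a|^2-|a|^{-2}=\mu\,(a\varphi'(a)+av^2),\qquad \bar v=2\mu av,\qquad \bar u_k=2\mu u_k ,
\]
and it implies $\mu F=\mu\varphi+\frac12(|v|^2+|u|^2)$. Pass to a subsequence along which $a$ converges in $\bP^1$.

If the limit lies in $\C^*$, then $(v,u)\to\infty$, and the last two equations show that $\mu$ is bounded. But then $|v|^2+|u|^2=2\mu(F-\varphi)$ is bounded, a contradiction.

If $a\to\infty$ or $a\to0$, then $m=a\varphi'/\varphi$ tends to $2$ or to $-1$ respectively, and
\[
\mu\varphi=\frac{|a|^2-|a|^{-2}-\frac12|v|^2}{m},\qquad
\mu F=\frac{|a|^2-|a|^{-2}}{m}+\Bigl(1-\frac1m\Bigr)\frac{|v|^2}{2}+\frac{|u|^2}{2}.
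\]
In both cases we eventually have $|\mu\varphi|\le2\psi_0$ and $\operatorname{Re}(\mu F)\ge\psi_0/5$. Hence $|F|\ge|\varphi|/10\to\infty$, again a contradiction.
\end{proof}

\subsection{Two crossing thimbles}
The rest of the proof of Theorem \ref{main:A} uses only the following statement.

\begin{proposition}\label{prop:model}
For each $n\ge2$ there exist:
\begin{itemize}
\item an exhausting Stein function $\psi$ on $\C^n$ which is a finite sum of squared moduli of polynomials, and a regular sublevel set $\Omega=\{\psi\le R\}$;
\item a polynomial $f$ of degree $10$ with smooth zero set $Y_f$, whose leading form $f_{10}$ defines a smooth hypersurface in $\bP^{n-1}$;
\item meridians $T_1,T_2$ based at $f$, in pencils of polynomials with leading form $f_{10}$, with thimbles $D_1,D_2\subset\Int\Omega$, such that all hypersurfaces along the two arcs and the two loops are transverse to $\partial\Omega$;
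\item a homomorphism $\chi:H_1(\Omega\setminus Y_f;\Z)\to\Z/4$ taking the value $\pm1$ on each small circle linking $Y_f$.
\end{itemize}
These can be chosen with the following properties.
\begin{enumerate}
\item[(a)] $D_1\cap D_2$ consists of two transverse interior points of opposite sign. A Whitney circle $\gamma$ for these points has linking number zero with $Y_f$, and $\chi(\gamma)=2$.
\item[(b)] If $n=2$, there are immersed spheres $G_1,G_2\subset\Omega\setminus Y_f$ such that $G_j$ meets $D_1\cup D_2$ in a single transverse point, which lies on $D_j$.
\item[(c)] For some Stein function on $\Int\Omega\setminus Y_f$, there is a closed exact Lagrangian $\Lambda\cong S^1\times S^{n-1}$ on which $\chi$ vanishes. It is isotopic in $\Omega\setminus Y_f$ to a submanifold meeting each $D_j$ transversally in one point.
\end{enumerate}
\end{proposition}

\begin{proof}
We build the configuration in $Z$ and then perturb it.

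\para{Step 1: The thimbles} Choose $R$ as in Lemma \ref{lem:tame}, so large that $\Omega_0=\{\psi_0\le R\}$ contains the $\Delta_j$ in its interior. Over a small disk $\mathbb D$ around $0$, fix a smooth trivialization $\Theta:\mathbb D\times\Sigma\to\Omega_0$ of $F$ that is the identity on $\Sigma=F^{-1}(0)\cap\Omega_0$. After shrinking $\mathbb D$ and applying fiber-preserving isotopies, we may assume that each $\Delta_j$ is a product with $V_j$ over $\mathbb D$.

For a small $\eta>0$ put
\[
c_1=\eta e^{3\pi i/4},\qquad c_2=\eta e^{\pi i/4},\qquad f_0=(F-c_1)(F-c_2).
\]
For $j=1,2$, let $\alpha_j=[c_j,0]\cup[0,p_j]$. Round the corners near $0$ so that the two arcs cross once, transversally. Let $D_j$ be the thimble over $\alpha_j$ which agrees with $\Delta_j$ outside $\mathbb D$ and is a product with $V_j$ over $\mathbb D$. It is a thimble for the pencil obtained from $f_0$ by varying $c_j$. Define $\chi$ on $\Omega_0\setminus\{f_0=0\}$ by winding numbers:
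\[
\chi=2\wind(a)+\wind(F-c_1)-\wind(F-c_2)\pmod 4.
\]
The disks $D_1$ and $D_2$ meet in a copy of $V_1\cap V_2$ over the crossing of the arcs. A Whitney circle can be chosen in that fiber, where $F$ is constant. So (a) follows from Lemma \ref{lem:cycles}(1).

For (b), take the path from $p_3$ down to $i\eta$ and then along the circle of radius $\eta$ almost to $c_j$. It misses $\alpha_1\cup\alpha_2$. A small circle around $c_j$ through its endpoint crosses $\alpha_j$ once. Two copies of the thimble over the path, joined by the product of the small circle with $V_3$, give a map of a sphere. By Lemma \ref{lem:cycles}(2), a generic perturbation of this map is the required $G_j$.

\para{Step 2: The Lagrangian} Consider the Stein function
\[
\phi=\psi_0+\eta^{-2}|F|^2+\eta^4|f_0|^{-2}=\psi_0+h(F/\eta),
\]
where $h(w)=|w|^2+|(w-e^{3\pi i/4})(w-e^{\pi i/4})|^{-2}$. The mean of $h$ over the circle $|w|=\varrho$ tends to infinity as $\varrho\downarrow1$ and as $\varrho\to\infty$. So this mean has a critical point $\varrho>1$, and the corresponding circle $\ell$ satisfies $\int_\ell d^ch=0$.

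Pull $d^c\phi$ back along $(w,x)\mapsto\Theta(\eta w,x)$. As $\eta\to0$, the result converges smoothly near $\ell\times V_3$ to the product form $d^ch+d^c\psi_0|_\Sigma$. By Lemma \ref{lem:cycles}(3), $\ell\times V_3$ is an exact Lagrangian for the product form. By Moser's method, closed exact Lagrangians persist under small perturbations of the Liouville form. So for small $\eta$ there is a $\phi$-exact Lagrangian $\Lambda$ isotopic to $\Theta(\eta\ell\times V_3)$.

The circle $\eta\ell$ crosses each $\alpha_j$ once and encloses both $c_1$ and $c_2$. Thus (c) follows from Lemma \ref{lem:cycles}(2) and (3). We now fix $\eta$.

\para{Step 3: Passing to polynomials} Give $\C^n$ the coordinates $(a,b,u)$. For a large $N$, identify $\{a\ne0\}$ with $Z$ by setting $v=N(ab-1)$. Define
\[
\tilde F=a+b+i\delta a^2+N^2a(ab-1)^2+\sum_k u_k^2,\qquad \psi=|a|^2+|b|^2+N^2|ab-1|^2+|u|^2 .
\]
Since $b=(1+v/N)/a$, these converge to $F$ and $\psi_0$ on compact subsets of $Z$ as $N\to\infty$. If $N^2>4R$, then $|ab-1|<\frac12$ on $\Omega=\{\psi\le R\}$, so $\Omega\subset\{\psi_0\le4R\}$. Hence for large $N$ the whole of $\Omega$ is a small perturbation of $\Omega_0$.

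The polynomial $\tilde F$ has degree $5$. Put
\[
f=(\tilde F-c_1)(\tilde F-c_2)+e,
\]
where $e$ is a small generic polynomial of degree $10$. Then $Y_f$ and the hypersurface $\{f_{10}=0\}\subset\bP^{n-1}$ are smooth. In the affine space of polynomials with leading form $f_{10}$, those with singular zero set form a hypersurface, and those with anything worse than one node have codimension at least two. Varying $c_1$ or $c_2$ traces out a line in this space, and varying $e$ translates the line. So for generic $e$, each of the two pencils has finitely many singular members, each with exactly one node.

Near $D_1$, the first pencil consists of the level sets of $\tilde F+e/(\tilde F-c_2)$, a small perturbation of $F$. Perturb $\alpha_1$ so that it ends at the new critical value and avoids the other singular members. Let $T_1$ be the corresponding meridian, taking the final circle sufficiently small. It has a thimble close to $D_1$. Define $T_2$ in the same way.

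By Lemma \ref{lem:tame}, all these hypersurfaces are transverse to $\partial\Omega$. The pair $(\Omega,Y_f\cap\Omega)$ is identified with $(\Omega_0,\{f_0=0\})$ by a diffeomorphism close to the identity, which we use to transfer $\chi$. Properties (a) and (b) are open conditions. Property (c) holds for the function $\psi+\eta^{-2}|\tilde F|^2+\eta^4|f|^{-2}$, again by Moser's method.
\end{proof}

\section{Theorem \ref{main:A}: sufficiently ample linear systems}\label{sec:A}

Let $L$ be $11$-jet ample. We first move the model into $X$. Choose holomorphic coordinates $x$ centered at a point $p\in X$, and trivialize $L$ near $p$. For $\varepsilon>0$ we use the rescaled coordinates $z=x/\varepsilon$. Any given compact subset of $\C^n$ is then a subset of $X$ once $\varepsilon$ is small.

\begin{lemma}\label{lem:transplant}
There are linear maps $\sigma_\varepsilon$ from the polynomials of degree at most $11$ to $H^0(L)$ with the following properties.
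\begin{enumerate}
\item In the coordinates $z$, we have $\sigma_\varepsilon(P)\to P$ uniformly on compact sets as $\varepsilon\to0$.
\item Given a compact family of polynomials $P$ of degree $10$ with leading form $f_{10}$, there is a constant $C$ such that, for small $\varepsilon$, the divisors of the $\sigma_\varepsilon(P)$ are smooth outside $\{|z|\le C\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For homogeneous $P$ of degree $k\le11$, choose a section $\sigma(P)=P(x)+O(|x|^{k+1})$ depending linearly on $P$. The sections of $L\otimes\mathfrak m_p^{11}$ have no common zero other than $p$. By Bertini's theorem we can therefore arrange that the divisor of $\sigma(f_{10})$ is smooth away from $p$. For $P=\sum P_k$ with $P_k$ homogeneous of degree $k$, put $\sigma_\varepsilon(P)=\sum\varepsilon^{-k}\sigma(P_k)$. This satisfies (1).

For (2), the sections $\varepsilon^{10}\sigma_\varepsilon(P)$ converge to $\sigma(f_{10})$. So their divisors are eventually smooth outside any fixed ball $|x|\le r$. On the region $C\varepsilon\le|x|\le r$, with $C\ge1$, their differentials equal
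\[
df_{10}+O(r|x|^9)+O(|x|^9/C).
\]
Since $|df_{10}|$ is at least a positive multiple of $|x|^9$, this is nonzero when $r$ is small and $C$ is large.
\end{proof}

Take $Y=\{\sigma_\varepsilon(f)=0\}$ as basepoint. By Lemma \ref{lem:transplant}, for small $\varepsilon$ the map $\sigma_\varepsilon$ sends $T_1$ and $T_2$ to meridians in $U_L$, whose thimbles are close to $D_1$ and $D_2$. Let $\mathcal F$ be the free group on $T_1,T_2$, and let
\[
\iota:\mathcal F\to\pi_1(U_L)
\]
be the resulting homomorphism. Lemmas \ref{lem:whitney} and \ref{lem:detect} below hold for all sufficiently small $\varepsilon$.

\subsection{Relative monodromy does not detect commutators}
When $n=2$ we use the disk embedding theorem \cite[Theorem 5.1A]{FQ}, in the following special case of \cite[Theorem A]{PRT}. Here $\lambda$ is the equivariant intersection form.

\begin{theorem}\label{thm:DET}
Let $M$ be a connected oriented $4$-manifold with $\pi_1(M)\cong\Z$, and let $w$ be a generically immersed disk with boundary embedded in $\partial M$. Suppose that some $g\in\pi_2(M)$ satisfies $\lambda(w,g)=1$ and $\lambda(g,g)=0$. Then there is a locally flat embedded disk in $M$ with the same framed boundary as $w$.
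\end{theorem}

\begin{lemma}\label{lem:whitney}
The images of $\iota(T_1)$ and $\iota(T_2)$ commute in $\pi_0(\Diff(X,Y))$ if $n\ge3$, and in $\pi_0(\Homeo(X,Y))$ if $n=2$.
\end{lemma}
\begin{proof}
The closure of $Y_f$ is smooth and transverse to the hyperplane at infinity. Hence $\pi_1(\C^n\setminus Y_f)\cong\Z$, detected by linking number. Indeed, a generic plane section reduces this to $n=2$, where it follows because a nodal plane curve has abelian complement group \cite{De}. Choose an open ball $\mathbb B\supset\Omega$ so large that $\pi_1(\mathbb B\setminus Y_f)\cong\Z$ and $\partial\mathbb B$ is transverse to $Y_f$.

For small $\varepsilon$ we also have $\pi_1(\mathbb B\setminus Y)\cong\Z$. The thimbles in $X$, which we again call $D_j$, meet in two points of opposite sign and have dual spheres as in (b). By (a), the Whitney circle is null-homotopic in $\mathbb B\setminus Y$.

We claim that a compactly supported isotopy of $\mathbb B\setminus Y$ moves $D_2$ off $D_1$. For $n\ge3$, a smooth one is given by the Whitney trick \cite[Theorem 6.6]{Mi}.

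Let $n=2$, and let $M$ be the exterior of $D_1\cup D_2$ in $\mathbb B\setminus Y$. The spheres $G_j$ show that the small circles linking $D_1$ and $D_2$ are null-homotopic in $M$. Thus $\pi_1(M)\cong\pi_1(\mathbb B\setminus Y)\cong\Z$, and there is an immersed Whitney disk $w$ in $M$.

We next correct the framing of $w$. The sphere $G_1$ lies in a ball, so its normal Euler number is even, and cusp homotopies make it zero. Boundary twists give $w$ the Whitney framing, at the cost of new intersections with $D_1$. Tubing these into parallel copies of $G_1$ removes them without changing the framing.

Now take the Clifford torus at one point of $D_1\cap D_2$. It is embedded in $M$ with trivial normal bundle, and it meets $w$ once. Its fundamental group is generated by circles linking $D_1$ and $D_2$, so it lifts to the universal cover of $M$. It therefore defines a class $g\in H_2(\tilde M)=\pi_2(M)$ with $\lambda(g,g)=0$ and, for a suitable lift and orientation, $\lambda(w,g)=1$. Theorem \ref{thm:DET} gives a locally flat framed Whitney disk in $M$. The Whitney move along it \cite[Section 1.4]{FQ} is a topological isotopy, which proves the claim.

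Let $\kappa$ be the end of this isotopy, extended by the identity to $X$. By Lemma \ref{lem:support}, the two monodromies have representatives $t_1,t_2$ supported so near $D_1,D_2$ that $t_1$ and $\kappa t_2\kappa^{-1}$ have disjoint supports. Since $\kappa$ is isotopic to the identity as a map of $(X,Y)$, the lemma follows.
\end{proof}

\subsection{A local branched cover detects commutators}
Let $\tilde\Omega\to\Omega$ be the four-fold cyclic cover branched along $Y_f$ defined by $\chi$, with deck generator $t$. Let $H\subset H_n(\tilde\Omega;\C)$ be the $i$-eigenspace of $t$. The pairing $\pair{x,y}=x\cdot\bar y$ on $H$ is Hermitian or skew-Hermitian. For a real chain $x$ put $x^\sharp=\sum_{k=0}^3i^{-k}t^kx$. Whenever the intersection numbers are defined,
\begin{equation}\label{eq:sharp}
\pair{x^\sharp,y^\sharp}=4\sum_{k=0}^3i^k\,(x\cdot t^ky).
\end{equation}

By Lemma \ref{lem:support}, the monodromy of $(\Omega,Y_f\cap\Omega)$ along $T_j$ is supported in a regular neighborhood of $D_j$. The preimage of this neighborhood is the Milnor fiber $\{y^4+\sum z_k^2=1\}$, and the monodromy lifts to the Milnor monodromy. In this way $\mathcal F$ acts on $H$, preserving the pairing.

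Choose a lift $\tilde D_j$ of $D_j$. Its boundary is fixed by $t$, so $S_j=\tilde D_j^\sharp$ is a cycle. Let $E\subset H$ be the span of $S_1$ and $S_2$.

\begin{lemma}\label{lem:schottky}
The pairing on $E$ is nondegenerate of rank two, and $T_j$ acts on $H$ by
\begin{equation}\label{eq:reflection}
T_j(x)=x+(\zeta_j-1)\frac{\pair{x,S_j}}{\pair{S_j,S_j}}\,S_j,\qquad \zeta_j\in\{i,-i\}.
\end{equation}
Moreover, $[\mathcal F,\mathcal F]$ contains a free group $G$ of rank two, each of whose nontrivial elements has an eigenvalue of modulus greater than one on $E$.
\end{lemma}
\begin{proof}
The homology of the Milnor fiber is spanned by the spheres $e_k=t^k\tilde D_j-t^{k+1}\tilde D_j$, so its $i$-eigenspace is spanned by $S_j$. These spheres are the standard vanishing cycles of an $A_3$ singularity. They satisfy
\[
|e_0\cdot e_0|=1+(-1)^n,\qquad |e_0\cdot e_1|=1,\qquad e_0\cdot e_2=0,\qquad e_0\cdot e_3=(-1)^n\,e_0\cdot e_1.
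\]
In either parity, \eqref{eq:sharp} gives $|\pair{e_0^\sharp,e_0^\sharp}|=8$. Since $e_0^\sharp=(1-i)S_j$, we get $|\pair{S_j,S_j}|=4$.

The Milnor monodromy is homotopic to $(y,z)\mapsto(iy,-z)$, so it multiplies $S_j$ by some $\zeta_j=\pm i$. It changes any $x\in H$ by a multiple of $S_j$, and it preserves the pairing. This forces \eqref{eq:reflection}.

By (a), the two points of $D_1\cap D_2$ contribute to \eqref{eq:sharp} with opposite signs, and with values of $k$ that differ by $\chi(\gamma)=2$. Their contributions therefore add, and $|\pair{S_1,S_2}|=8$. It follows that the real number
\[
\vartheta=\frac{\pair{S_1,S_2}\pair{S_2,S_1}}{\pair{S_1,S_1}\pair{S_2,S_2}}
\]
equals $\pm4$. As $\vartheta\ne1$, the Gram matrix of $S_1,S_2$ is invertible.

On $E$, the elements $T_j^2$ act as reflections of order two. Their product has determinant $1$ and trace $4\vartheta-2\in\{14,-18\}$, so it is loxodromic on $\bP(E)$. The element $g=[T_1^2,T_2^2]$ acts as the square of this product. The reflection $T_1^2$ conjugates it to its inverse, and so exchanges its two fixed points.

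In a coordinate on $\bP(E)$ in which $T_1$ is multiplication by $\pm i$, these fixed points are thus $\pm z_0$ with $z_0\ne0,\infty$. The fixed points of $g'=T_1gT_1^{-1}$ are $\pm iz_0$. By ping-pong, high powers of $g$ and $g'$ freely generate a Schottky group $G$. Its nontrivial elements are loxodromic and have determinant $1$, which proves the last assertion.
\end{proof}

\subsection{Floer cohomology makes the cover visible in $X$}

\begin{lemma}\label{lem:detect}
If $w\in\mathcal F$ lies in the kernel of $\iota$, then the powers of $w$ are bounded on $E$.
\end{lemma}
\begin{proof}
Let $f_\tau$ be the polynomials along the loops $T_1$ and $T_2$. Here $\tau$ runs over a wedge of two circles, with basepoint $*$ and $f_*=f$.

\para{Step 1: Transport inside $\Omega$} The function
\[
\phi_\tau=(R-\psi)^{-1}+|f_\tau|^{-2}
\]
is an exhausting Stein function on $M_\tau=\Int\Omega\setminus\{f_\tau=0\}$. The hypersurface $\{f_\tau=0\}$ is smooth and transverse to $\partial\Omega$. Near its intersection with $\partial\Omega$, the differentials of the two summands are therefore independent. Near the rest of the boundary of $M_\tau$, one differential blows up while the other stays bounded. So the critical values of $\phi_\tau$ are uniformly bounded, and for large $R_1$ the sets $W_\tau=\{\phi_\tau\le R_1\}$ form a family of Liouville domains.

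By Lemma \ref{lem:patch}, the Stein function in (c) can be changed away from $\Lambda$ so as to equal $C\phi_*+C'$ outside a compact set. Interpolate linearly between this function and $\phi_*$, and apply (F2). After an isotopy in $M_*$, we may thus assume that $\Lambda$ is a closed exact Lagrangian in $W_*$. For $q\in\mathcal F$, let $q\Lambda\subset W_*$ be its transport along $q$ in the family $W_\tau$.

\para{Step 2: The domains $W_\tau$ are subdomains in $X$} Let $W'_\tau=\{\phi_\tau\le R_1+2\}$. Truncating a geometric series, we see that for large $m$ the function
\[
\rho_\tau=\sum_{k=0}^m\frac{\psi^k}{R^{k+1}}+|f_\tau|^{-2}-R_1-1
\]
is negative on $W_\tau$ and positive on $\partial W'_\tau$. Up to a constant, it is a sum of squared moduli of polynomials in $z_1,\dots,z_n$ and $1/f_\tau$.

Put $s_\tau=\sigma_\varepsilon(f_\tau)$ and $A_\tau=X\setminus\{s_\tau=0\}$. For small $\varepsilon$ we have $W'_\tau\subset A_\tau$. The functions
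\[
\sigma_\varepsilon(z_kf_\tau)/s_\tau\qquad\text{and}\qquad\sigma_\varepsilon(1)/s_\tau
\]
are holomorphic on all of $A_\tau$. As $\varepsilon\to0$, they converge to $z_k$ and $1/f_\tau$ uniformly on $W'_\tau$. (This is where degree $11$ is used.) Substituting them into $\rho_\tau$ gives a plurisubharmonic function on $A_\tau$ which, for small $\varepsilon$, has the same signs on $W_\tau$ and $\partial W'_\tau$.

By Lemma \ref{lem:patch}, there is a family of admissible functions on $A_\tau$ equal to $\phi_\tau$ near $W_\tau$. Thus $W_\tau$ is a Liouville subdomain of $A_\tau$, and $q\Lambda$ is also the image of $\Lambda$ under the action of $\iota(q)$. Since $\iota(w)=1$, Lemma \ref{lem:action} and (F1) give
\begin{equation}\label{eq:constant}
\hf(w^mq\Lambda,\,q'\Lambda)=\hf(q\Lambda,\,q'\Lambda)\qquad\text{for all }q,q'\in\mathcal F,\ m\in\Z,
\end{equation}
where both sides may be computed in $W_*$.

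\para{Step 3: Floer cohomology bounds the pairing} The cover $\tilde\Omega$ is unbranched over $W_*$. Let $\Lambda_1,\Lambda_2\subset W_*$ be connected, oriented, transverse, closed exact Lagrangians with lifts $\tilde\Lambda_1,\tilde\Lambda_2$. Each point of $\Lambda_1\cap\Lambda_2$ lifts to $\tilde\Lambda_1\cap t^k\tilde\Lambda_2$ for exactly one $k\in\Z/4$. Holomorphic strips in $W_*$ lift to the cover, so the Floer complex splits according to $k$.

The $k$-th summand is $\Z/2$-graded, with Euler characteristic $\pm\tilde\Lambda_1\cdot t^k\tilde\Lambda_2$. By \eqref{eq:sharp},
\begin{equation}\label{eq:bound}
|\pair{\tilde\Lambda_1^\sharp,\tilde\Lambda_2^\sharp}|\le4\hf(\Lambda_1,\Lambda_2).
\end{equation}

\para{Step 4: Boundedness} By (c), $\Lambda$ has a lift $\tilde\Lambda$; put $x=\tilde\Lambda^\sharp\in H$. The Lagrangian $q\Lambda$ is smoothly isotopic in $\Omega\setminus Y_f$ to the image of $\Lambda$ under the monodromy of the pair along $q$. So it has a lift whose associated class in $H$ is $qx$. By \eqref{eq:constant} and \eqref{eq:bound}, the numbers $\pair{w^mqx,q'x}$ are bounded in $m$.

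By (c) and \eqref{eq:sharp} we have $\pair{x,S_j}\ne0$. Hence $T_jx-x$ is a nonzero multiple of $S_j$, by \eqref{eq:reflection}. It follows that $\pair{w^mS_j,S_k}$ is bounded in $m$ for $j,k\in\{1,2\}$. Since the pairing on $E$ is nondegenerate, the powers of $w$ are bounded on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
Let $G\le[\mathcal F,\mathcal F]$ be the free group of Lemma \ref{lem:schottky}. By Lemma \ref{lem:detect}, $\iota$ is injective on $G$. By Lemma \ref{lem:whitney}, $\iota(G)$ lies in $\ker\epsilon_*^{\rm top}$ when $n=2$, and in $\ker\bar\epsilon_*$ when $n\ge3$. In the latter case Lemma \ref{lem:commutator} finishes the proof.
\end{proof}

\section{Theorem \ref{main:B}: surfaces with a nodal degeneration}\label{sec:B}

Let $X_b\subset\bP^r$, $b\in B$, be the given family, with $X=X_{b_0}$. For smooth $X_b$, let $U_b$ be the space of hyperplanes transverse to $X_b$, and let
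\[
\cU=\{(b,H)\mid X_b\text{ is smooth and }H\in U_b\}.
\]
This is the complement of a proper analytic subset in a connected manifold, so it is connected. Its fundamental group has a monodromy in the mapping class group of the pair $(X_b,X_b\cap H)$. As in Section \ref{ss:floer}, it also acts on the closed exact Lagrangians of $X_b\setminus H$. On $\pi_1(U_{b_0})$, both of these factor through $\pi_1(U_L)$.

We use three classical facts about a Lefschetz pencil of hyperplane sections \cite{La}. Its meridians generate $\pi_1(U_b)$. Its thimbles generate $H_2(X_b,X_b\cap H;\Z)$. Its vanishing cycles are all conjugate under monodromy, up to sign.

\subsection{Moving the surface}

\begin{lemma}\label{lem:normal}
The images of the groups $\pi_1(U_b,H)\to\pi_1(\cU,(b,H))$ are carried to one another by every path in $\cU$. In particular, they define a normal subgroup $\mathcal N$ of $\pi_1(\cU)$.
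\end{lemma}
\begin{proof}
Moving $H$ inside $U_b$ clearly preserves the image, so it suffices to move $b$ slightly. Choose a Lefschetz pencil for $X_b$ containing $H$. For $b'$ near $b$, it is also a Lefschetz pencil for $X_{b'}$, with nearby singular members. The same meridians therefore generate both $\pi_1(U_b,H)$ and $\pi_1(U_{b'},H)$.
\end{proof}

We may thus work at any basepoint of $\cU$. Parametrize the nodal disk by $t$, and choose a hyperplane $H$ transverse to the central fiber and missing its node. Take as basepoint $(t_0,H)$ with $t_0\ne0$ small. For now, write $(X,Y)$ for the pair there, and put $A=X\setminus Y$. Let $\mu\in\pi_1(\cU)$ be the loop $(t_0e^{i\theta},H)$.

By symplectic Picard--Lefschetz theory \cite[Section 16]{Se2}, $\mu$ acts on the Lagrangians of $A$ as the Dehn twist $\tau_S$ along a Lagrangian sphere $S\subset A$. On the other hand, \emph{$\mu^2$ has trivial monodromy in $\pi_0(\Diff(X,Y))$}. Indeed, after a base change of degree two the node has a simultaneous resolution \cite{At}. This is an isomorphism near $H$, and so extends the family of pairs smoothly over a disk.

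\subsection{Two spheres}

\begin{lemma}\label{lem:twospheres}
There is an element $T\in\mathcal N$ such that $S'=T(S)$ satisfies $\hf(S,S')\ge2$ and is not quasi-isomorphic to $S$ in the Fukaya category of $A$ over $\Z/2$.
\end{lemma}
\begin{proof}
Since $S\cdot S=-2$ is not divisible by $4$, the class of $S$ is not divisible by $2$ in $H_2(A;\Z)$. So it is nonzero in $H_2(A;\Z/2)$. This group is dual to $H_2(X,Y;\Z/2)$, which is spanned by thimbles. Choose a thimble $D$ with $S\cdot D$ odd, and let $T\in\mathcal N$ be its meridian.

The kernel of $H_1(Y;\Z)\to H_1(X;\Z)$ is spanned by vanishing cycles, and these are all conjugate up to sign. The hypothesis on the intersection form, which is invariant under deformation, therefore gives a class $y\in H_2(X,Y;\Z)$ with $\partial y\cdot\partial D$ odd.

By Lemma \ref{lem:support}, $Ty-y=kD$ for some integer $k$. Taking boundaries and applying the Picard--Lefschetz formula on $Y$ shows that $k$ is odd. Hence
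\[
S\cdot Ty-S'\cdot Ty=S\cdot(Ty-y)=k\,(S\cdot D)
\]
is odd. So $S$ and $S'$ have different classes in $H_2(A;\Z/2)$.

The Lagrangian cocore disks of a Weinstein handle decomposition of $A$ span the dual of this group. Some cocore thus has intersection numbers of different parities with $S$ and $S'$. Its Floer cohomologies with $S$ and $S'$ then have different ranks, so the two spheres are not quasi-isomorphic.

Finally, the monodromy of $T$ is isotopic to the identity as a map of $X$. Therefore $\hf(S,S')\ge|S\cdot S'|=2$.
\end{proof}

Keating's inequality \cite[Section 2]{Ke} states the following. Let $V$ be a Lagrangian sphere in a Liouville domain of dimension at least four. Let $\Lambda,\Lambda'$ be closed exact Lagrangians, neither quasi-isomorphic to $V$. Then for $|m|\ge2$,
\begin{equation}\label{eq:keating}
\hf(\tau_V^m\Lambda,\Lambda')+\hf(\Lambda,\Lambda')\ge2\hf(V,\Lambda)\hf(V,\Lambda').
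\end{equation}
The next lemma is the case of her ping-pong argument that we need.

\begin{lemma}\label{lem:pingpong}
No nontrivial reduced word in $\tau_S^2$ and $\tau_{S'}^2$ fixes the exact isotopy classes of both $S$ and $S'$.
\end{lemma}
\begin{proof}
Say that $\Lambda$ \emph{favors} $S$ if it is not quasi-isomorphic to $S$ and $\hf(\Lambda,S)\ge\max(2,\hf(\Lambda,S'))$. Define favoring $S'$ symmetrically. Suppose that $\Lambda$ favors $S$, and let $\Lambda_1=\tau_S^{2m}\Lambda$ with $m\ne0$. By \eqref{eq:keating} and Lemma \ref{lem:twospheres},
\[
\hf(\Lambda_1,S')\ge4\hf(\Lambda,S)-\hf(\Lambda,S')\ge3\hf(\Lambda,S)=3\hf(\Lambda_1,S).
\]
In particular $\hf(\Lambda_1,S')>2=\hf(S',S')$. So $\Lambda_1$ favors $S'$, and the larger of its two Floer ranks is at least three times that of $\Lambda$. The symmetric statement also holds.

Now $S'$ favors $S$, and $S$ favors $S'$. Apply the word to $S'$ if its rightmost syllable is a power of $\tau_S^2$, and to $S$ otherwise. Each syllable strictly increases the larger Floer rank.
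\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
Put $\mu'=T\mu T^{-1}$, which acts on Lagrangians as $\tau_{S'}$. By Lemma \ref{lem:pingpong}, $\mu^2$ and $\mu'^2$ freely generate a group that acts faithfully on the exact isotopy classes of Lagrangians. This group has trivial monodromy in $\pi_0(\Diff(X,Y))$. Consider its elements
\[
g_1=\mu^2\mu'^{-2}=[\mu^2,T],\qquad g_2=\mu^2g_1\mu^{-2}.
\]
They do not commute, so they generate a free group of rank two. Both lie in the normal subgroup $\mathcal N$.

Move the basepoint back to the original pair $(X,Y)$. By Lemma \ref{lem:normal}, $g_1$ and $g_2$ lift to $\pi_1(U_{b_0})$. The images of these lifts in $\pi_1(U_L)$ lie in $\ker\bar\epsilon_*$. They generate a free group of rank two, because no nontrivial word in them acts trivially on Lagrangians. Now apply Lemma \ref{lem:commutator}.
\end{proof}

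\begin{proof}[Proof of Corollary \ref{main:C}]
The statements about $\bP^n$ are cases of Theorem \ref{main:A}. For (2), let $X$ be cut out by equations of degrees $e_1,\dots,e_m$, with $e_1\ge2$. Let $B$ be the space of all systems of equations of these degrees that define a surface, and embed these surfaces by $\cO(d)$.

General equations of degrees $e_2,\dots,e_m$ define a smooth threefold. A Lefschetz pencil of hypersurfaces of degree $e_1\ge2$ on this threefold has a singular member, which provides the nodal degeneration.

The surface $X$ is simply connected. By adjunction,
\[
2g(Y)-2=d\,\Bigl(d-3+\sum_k(e_k-1)\Bigr)\deg X .
\]
So $g(Y)>0$ unless $d=1$ and $X$ is a quadric. In all other cases the intersection form on $H_1(Y;\Z)$ takes the value $1$, and Theorem \ref{main:B} applies.
\end{proof}

\end{document}
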